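\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MT}{Main Theorem}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lv}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Operator Growth and the Complex-Time Singularity]{The Rate of Operator Growth and the Complex-Time Singularity for Quantum Lattice Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lanczos coefficients $b_n$ of every local observable of the mixed-field quantum Ising model on $\Z^d$, $d\ge2$, satisfy $b_n/n\to\alpha$ along a set of density one, provided the couplings are slightly random. A random perturbation of arbitrarily small norm is enough. The slope is $\alpha=\pi/(2\tau)$, where $\pm i\tau$ are the first complex-time singularities of the autocorrelation function. This is the leading term of the universal operator growth hypothesis. We also show that the full prediction $b_n=\alpha n+\gamma+o(1)$ fails almost surely for every planar finite-range model with independent, smoothly distributed couplings, however weak the disorder. In these models the singularity is neither a pole nor an algebraic branch point.
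\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be a finite-range Hamiltonian on $\Z^d$, let $\tr$ be the normalized trace, and let $A$ be a self-adjoint local observable with $\tr A^2=1$. The autocorrelation function of $A$ in infinite volume is
\begin{equation}
 G(z)=\tr\big(A\,e^{izH}Ae^{-izH}\big)=\int e^{izy}\,d\mu(y)\,.
\end{equation}
The orthonormal polynomials of the even measure $\mu$ satisfy $yp_n=b_{n+1}p_{n+1}+b_np_{n-1}$, and the numbers $b_n$ are the \textit{Lanczos coefficients} of $A$. The function $G$ is analytic in a strip around the real axis. When it is not entire, does the width of the strip determine how $b_n$ grows? What kind of singularity ends the strip?\\

In one dimension $G$ is entire, by a theorem of Araki \cite{Araki}. Bouch \cite{Bouch} asked about the existence and nature of singularities in higher dimensions. He constructed a planar model whose dynamics blows up in finite imaginary time, using lattice trees with $n$ edges that can be grown in $n!/C^n$ ways. Parker, Cao, Avdoshkin, Scaffidi and Altman \cite{Parker} then proposed that this behavior is the rule. Their \textit{universal operator growth hypothesis} states that if $d>1$, $H$ is non-integrable, and $A$ has no overlap with a conserved quantity, then
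\begin{equation}\label{UOGH}
 b_n=\alpha n+\gamma+o(1)\qquad\text{with }\alpha>0\,.
\end{equation}
The first singularities of $G$ would then lie at $\pm i\pi/(2\alpha)$.\\

Upper bounds of the predicted order hold in general \cite{ADH,Parker,AD}. Lower bounds were obtained by Cao \cite{Cao} for the quantum Ising model and by Shiraishi and Tasaki \cite{ST} for the XY and XYZ models. Both use Bouch's trees, which exist in every size \cite{Tasaki}. These results determine the moments of $\mu$, or the products $b_1\cdots b_n$, up to a factor $C^n$, so they do not show that a slope $\alpha$ exists. Sharp moment asymptotics would not show it either, since $b_n$ depends on the structure of $\mu$ in intervals of length one. The classical results on recurrence coefficients, such as \cite{LMS}, assume a regular density, and no such regularity is known for an interacting lattice system. Numerical evidence for \eqref{UOGH} is discussed in \cite{HWG}.\\

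In this work we prove that the slope exists for the mixed-field Ising model
\begin{equation}\label{Ising}
 H=\sum_x h_xX_x-\sum_x g_xZ_x-\sum_{\langle x,y\rangle}J_{xy}Z_xZ_y\,,
\end{equation}
where $X_x,Z_x$ are Pauli matrices. With constant couplings this model is non-integrable \cite{Chiba}. We index the terms of $H$ by $a$, write $\theta_a$ for the coupling of $a$, and write $|a|$ for its distance from the origin. Our assumption is the following.

\begin{itemize}
\item[(R)] The $\theta_a$ are independent and lie in $[c_0,1/c_0]$ for some $c_0>0$. Each has a density of total variation at most $(2+|a|)^{\gamma_0}$, for some $\gamma_0$. Almost surely $\theta_a/\xi_a\to1$ as $|a|\to\infty$, where the $\xi_a\in[c_0,1/c_0]$ are independent and the law of $\xi_a$ depends only on which of the three sums contains $a$.
\end{itemize}

One example has $h_x,g_x,J_{xy}$ uniform on three arbitrarily short intervals. In another the $\xi_a$ are constants and $\theta_a-\xi_a$ is uniform on $[-\epsilon_a,\epsilon_a]$, with $\epsilon_a=\epsilon(1+|a|)^{-d-1}$. Then $H$ differs from the translation-invariant model by an operator of norm $O(\epsilon)$. The signs in \eqref{Ising} are immaterial, since on-site unitaries and $H\mapsto-H$ change them at will. We have the following:

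\begin{MT}
Let $d\ge2$ and assume \textup{(R)}. There is a number $\tau\in(0,\infty)$, depending only on $d$ and the laws of the $\xi_a$, with the following property. For every self-adjoint local observable $A$ that is not a multiple of the identity, almost surely, $G$ is analytic for $|\operatorname{Im}z|<\tau$ and singular at $\pm i\tau$, and
\begin{equation}\label{main}
 \sum_{n\le N}|b_n-\alpha n|=o(N^2)\,,\qquad \alpha=\frac{\pi}{2\tau}\,.
\end{equation}
In particular, $b_n/n\to\alpha$ along a set of integers of density one.
\end{MT}

The next term in \eqref{UOGH}, on the other hand, is wrong for disordered systems in the plane. Here the model is arbitrary. Write $\mu_n=\int y^n\,d\mu$.

\begin{theorem}\label{counter}
Let $\Phi_1,\dots,\Phi_p$ be self-adjoint local observables of a spin system on $\Z^2$, and let $H=\sum_{x,i}\theta_{x,i}\Phi_{x,i}$, where $\Phi_{x,i}$ is $\Phi_i$ translated by $x$. Let the $\theta_{x,i}$ be independent with compactly supported densities $\rho_i$ such that $\sqrt{\rho_i}$ is Lipschitz. For every self-adjoint local $A$, almost surely,
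\begin{itemize}
\item[(a)] there is no $\alpha>0$ with $b_n=\alpha n+o(\log n)$;
\item[(b)] there are no $\tau\in(0,\infty)$ and $\eta\in\R$ with $\mu_{2n}=(2n)!\,\tau^{-2n}n^{\eta+o(1)}$.
\end{itemize}
\end{theorem}

By Darboux's method, a pole or algebraic branch point at the first singularity would produce the law in (b), so there is none. When both theorems apply, $b_n-\alpha n$ is unbounded although it is $o(n)$ for most $n$. Theorem~\ref{counter} covers $A=Y_0$ in \eqref{Ising}. This observable is proportional to $[H,Z_0]$ and so has no overlap with any conserved quantity. The theorem also covers every nearest-neighbor model after arbitrarily weak noise is added to all its couplings. Thus \eqref{UOGH} could hold as stated only if almost all of these Hamiltonians were integrable.\\

We do not remove the exceptional set of density zero, and both theorems use randomness. The validity of \eqref{UOGH} for exactly translation-invariant models remains open.\\

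Theorem~\ref{counter} is proved in Section~\ref{sec:counter}. The rest of the paper proves the Main Theorem in three stages. First we show that operator growth confined to large cubes is as fast as unconfined growth, which identifies $\tau$. Next we change $o(n)$ couplings so that $A$ drives many independent cubes, which makes the spectral measure a convolution with weight in every short interval. Finally, potential theory carries the resulting bound on a Hankel determinant back to typical couplings.

\section{Quantum Spin Systems}
Local observables carry the inner product $\tr(A^*A')$, with norm $\|\cdot\|$. Put $\Lv=[H,\cdot\,]$. Then $\|p(\Lv)A\|^2=\int|p|^2d\mu$ for every polynomial $p$, and $b_1\cdots b_n$ is the minimum of $\|p(\Lv)A\|$ over monic $p$ of degree $n$. If the recursion terminates, the remaining $b_n$ are zero. For a measure $\nu$ let $D_n(\nu)=\det\big(\int y^{j+k}d\nu\big)_{j,k=0}^n$. We have
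\begin{equation}\label{Hankel}
 D_n(\mu)=\|A\wedge\Lv A\wedge\dots\wedge\Lv^nA\|^2=\prod_{k=1}^nb_k^{2(n+1-k)}\,.
\end{equation}
The measure with Fourier transform $\sech^\eta(\alpha z)$ has $b_k^2=\alpha^2k(k-1+\eta)$; see \cite{Parker}. In particular,
\begin{equation}\label{sigma}
 d\sigma_t=\frac t\pi\sech(ty)\,dy\quad\text{has}\quad b_k=\frac{\pi k}{2t}\,,\qquad\text{and}\qquad D_n(\sigma_t)=(\tau/t)^{n(n+1)}D_n(\sigma_\tau)\,.
\end{equation}
The letters $C$ and $c$ denote positive constants that may change from line to line.\\

For the model \eqref{Ising} we use Cao's observation \cite{Cao} that $\Lv$ has nonnegative matrix elements in a suitable basis. A \textit{string} is an operator $\prod_xX_x^{s_x}Z_x^{t_x}$ with $s_x,t_x\in\{0,1\}$, almost all zero. The strings are orthonormal. A site is \textit{occupied} if $(s_x,t_x)\ne(0,0)$. The commutator of the term $a$ with a string is either zero or $2\theta_a$ times the string obtained by one of the following \textit{moves}:
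\begin{enumerate}
\item if $t_x=1$, the term $X_x$ flips $s_x$;
\item if $s_x=1$, the term $-Z_x$ flips $t_x$;
\item if $s_x\ne s_y$, the term $-Z_xZ_y$ flips $t_x$ and $t_y$.
\end{enumerate}
Every move can be undone by the same term, and a move must touch an occupied site. A \textit{walk} is a sequence of moves. Its \textit{weight} is the product of the factors $2\theta_a$. For a string $\sigma$, the number $\|\Lv^j\sigma\|^2$ is the total weight of the closed walks of length $2j$ at $\sigma$. Each move changes the parity of $\sum_xs_xt_x$, so all closed walks have even length.

\begin{lemma}\label{control}
Let $V\subset\Z^d$ be finite and connected. Two strings that agree outside $V$, and that each occupy a site of $V$, are joined by at most $C|V|$ moves supported in $V$.
\end{lemma}

\begin{proof}
The on-site moves give $(1,0)\leftrightarrow(1,1)\leftrightarrow(0,1)$. A site in state $(1,0)$ can occupy an empty neighbor by a bond move, and it stays occupied. Following a spanning tree of $V$, we bring either string to the state $(1,0)$ on all of $V$.
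\end{proof}

Multiplying $H$ by a constant and decreasing $c_0$, we assume for the model \eqref{Ising} that $2\xi_a\le1/(2d+2)$. With the couplings $\xi$, the moves available from a string with $j$ occupied sites then have total weight at most $j$.

\section{Counterexample}\label{sec:counter}
In this section $H$ is as in Theorem~\ref{counter}. The idea is that $b_n$ feels only about $(n/\log n)^2$ couplings, and that these can be multiplied by $1+c(\log n)/n$ at bounded cost in probability. This way of producing fluctuations goes back to the Mermin--Wagner argument, and we use it in the form given by Chatterjee \cite{Chatterjee}. Let $\tau(\theta)\in(0,\infty]$ be the radius of convergence of $\sum_n\mu_nt^n/n!$.

\begin{lemma}\label{zeroone}
$\tau(\theta)$ is almost surely constant. If $b_n/n\to\alpha>0$, then $\tau(\theta)=\pi/(2\alpha)$.
\end{lemma}

\begin{proof}
Replace one coupling by $z\in\C$. The functions $f_j(z)=j^{-1}\log(\|\Lv^jA\|/j!)$ are subharmonic. After $i$ commutators each summand has support of size $O(i)$, so $\|\Lv^jA\|\le C\prod_{i\le j}(Ci+C|z|)$. Hence the $f_j$ are locally uniformly bounded above, and $\limsup_jf_j\le C$ on all of $\C$. Outside a polar set, such a limit superior agrees with a subharmonic function \cite[Theorem 3.4.3]{Ransford}. That function is bounded above on $\C$, hence constant. Polar subsets of $\R$ have measure zero. So $\tau(\theta)$ is almost surely unchanged when one coupling is resampled, and Kolmogorov's zero--one law applies.

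The moment $\mu_{2n}$ is a sum, over Dyck paths, of products of the $b_k^2$. Given $\epsilon>0$, we have $b_k^2\le(\alpha+\epsilon)^2k(k-1+\eta)$ and $b_{k_0+k}\ge(\alpha-\epsilon)k$ for all $k$, if $\eta$ and $k_0$ are large. Comparison with $\sech^\eta((\alpha+\epsilon)z)$ and $\sech((\alpha-\epsilon)z)$ proves the second claim.
\end{proof}

Given $\Lambda\ge1$, put $R=\Lambda n/\log n$ and $s=1+\epsilon_0/R$. Let $T_n\theta$ be obtained from $\theta$ by multiplying the couplings with $|x|\le R$ by $s$.

\begin{lemma}\label{twopoints}
There is $\epsilon_0>0$ such that, for every $\Lambda$ and every event $E$ of positive probability, $\Prob(\theta\in E,\,T_n\theta\in E)>0$ for all large $n$.
\end{lemma}

\begin{proof}
Dilation by $s$ changes $\sqrt{\rho_i}$ by $O(s-1)$ in $L^2$, so the two densities have Hellinger affinity $1-O((s-1)^2)$. Affinities multiply over independent coordinates, and $O(R^2)$ coordinates are dilated. For small $\epsilon_0$, therefore, $T_n$ changes the law of any family of couplings by at most $1/10$ in total variation.

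Choose an event $F$, depending on finitely many couplings, with $\Prob(F\setminus E)<\Prob(F)/10$. The law of those couplings changes by $o(1)$, and the others are independent of them. Hence $\Prob(\theta\in F,\,T_n\theta\notin F)=o(1)$ and $\Prob(T_n\theta\in F\setminus E)\le\Prob(F)/5+o(1)$. The probability in the statement is thus at least $\frac7{10}\Prob(F)-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $\Lv_1$ and $\Lv_2$ correspond to $T_n\theta$ and $s\theta$. A nonzero $j$-fold commutator that distinguishes them contains, in order, a chain of $k=\lfloor cR\rfloor$ terms. The first of these meets the support of $A$, and each later one meets its predecessor. There are at most $\binom jkC^k(Cj)^{j-k}\le C^jj!/k!$ such commutators. Thus, for large $n$,
\begin{equation}\label{local}
 \|\Lv_1^jA-\Lv_2^jA\|\le j!\,e^{(C-c\Lambda)n}\qquad(j\le n)\,.
\end{equation}

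Suppose that the law in (a) holds with positive probability. By Lemma~\ref{zeroone}, $\alpha$ is nonrandom. By Egorov's theorem there is an event $E$ of positive probability on which $(b_n-\alpha n)/\log n\to0$ uniformly and $1/C'\le b_k/k\le C'$ for all $k$. Let $\theta\in E$. For $p=\sum_j a_jy^j$ put $N(p)=\sum_j|a_j|j!$. Since $N(yp)\le(\deg p+1)N(p)$, the three-term recursion gives $N(p_k)\le C^k$ for the orthonormal polynomials belonging to $s\theta$. So $N(p)\le C^n\|p(\Lv_2)A\|$ whenever $\deg p\le n$.

For large $\Lambda$, \eqref{local} now shows that $\|p(\Lv_1)A\|/\|p(\Lv_2)A\|=1+O(e^{-n})$ for all such $p$. Minimizing over monic polynomials of degrees $n$ and $n-1$, we obtain
\begin{equation*}
 b_n(T_n\theta)=s\,b_n(\theta)+o(1)=b_n(\theta)+\frac{\alpha\epsilon_0}{\Lambda}\log n+o(\log n)\,.
\end{equation*}
So $\theta$ and $T_n\theta$ cannot both lie in $E$, contrary to Lemma~\ref{twopoints}.

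If the law in (b) holds with positive probability, then $\tau$ is again nonrandom. Choose $\Lambda$ so that \eqref{local} gives $\mu_{2n}(T_n\theta)=(1+o(1))s^{2n}\mu_{2n}(\theta)$ when $\theta$ obeys this law. Then choose $E$, of positive probability, on which the law holds uniformly and $\eta$ lies in an interval of length $\epsilon_0/\Lambda$. Since $s^{2n}=n^{2\epsilon_0/\Lambda+o(1)}$, we reach the same contradiction.
\end{proof}

\section{Gluing Cubes}
We return to the model \eqref{Ising}, for now with the couplings $\xi$. The \textit{corner} of a cube $Q$ is its site with the smallest coordinates. For even $m$, let $m!\,w_m(Q)$ be the total weight of the closed walks of length $m$ that start from $X$ at the corner and use only terms supported in $Q$. By our normalization, $(2c_0)^m/m!\le w_m(Q)\le1$. The following lemma is a version of Bouch's hierarchical construction.

\begin{lemma}\label{glue}
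There is a constant $K$ with the following property. Let $L\ge2$ and let $m\ge L$ be even. There are even integers $m_i$ with $2^{id}m\le m_i\le K2^{id}m$ such that, if a cube $Q$ of side $2^iL$ is divided into cubes $Q'$ of side $L$, then
\begin{equation*}
 \log w_{m_i}(Q)\ge\sum_{Q'}\big(\log w_m(Q')-KL\log m\big)\,.
\end{equation*}
\end{lemma}

\begin{proof}
Put $m_0=m$. Divide a cube $Q$ of side $2^{i+1}L$ into $2^d$ equal cubes $Q_j$. By Lemma~\ref{control}, some $r_i\le C2^iL$ moves turn $X$ at the corner of $Q$ into the product of the $X$'s at the corners of the $Q_j$. Now run a closed walk of length $m_i$ in each $Q_j$, interleaved in any of the $(2^dm_i)!/(m_i!)^{2^d}$ ways, and then undo the first $r_i$ moves. With $m_{i+1}=2^dm_i+2r_i$ this gives
\begin{equation*}
 w_{m_{i+1}}(Q)\ge\Big(\frac{2c_0}{m_{i+1}}\Big)^{2r_i}\prod_jw_{m_i}(Q_j)\,.
\end{equation*}
Since $d\ge2$, we have $m_i\le2^{id}(m+CL)$. The total loss in the logarithm, per cube of side $L$, is at most $C\sum_i2^{-id}2^iL(i+\log m)\le KL\log m$.
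\end{proof}

Let $Q_L$ be a cube of side $L$. We define
\begin{equation}\label{deftau}
 u\coloneqq\sup_{L\ge2}\ \sup_{m\ge L\text{ even}}\frac{\E\log w_m(Q_L)-KL\log m}{m}\in(-\infty,0]\,,\qquad\tau\coloneqq e^{-u}\,.
\end{equation}

\begin{proposition}\label{lower}
For every $t>\tau$ there are $L$, $m$ and $\delta>0$ such that a cube $Q$ of side $2^iL$ satisfies $t^{m_i}w_{m_i}(Q)\ge e^{2\delta m_i}$ with probability at least $1-e^{-cm_i}$.
\end{proposition}

\begin{proof}
Choose $L,m$ with $\E\log w_m(Q_L)-KL\log m+m\log t>0$. The summands in Lemma~\ref{glue} are bounded, independent and identically distributed. Apply Hoeffding's inequality, and note that $t^{m_i}\ge t^{2^{id}m}$ because $t>1$.
\end{proof}

\section{Lattice Trees}
We now show that unconfined walks grow no faster than \eqref{deftau} allows. We shall cut a long walk into cubes. Since the walk may seek out cubes with favorable couplings, we first need a concentration estimate. For $\epsilon>0$ and a cube $Q$ of side $L$, put
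\begin{equation*}
 \zeta(Q)=\max_m\big(\log w_m(Q)-um-KL\log m-\epsilon m\big)_+\,,
\end{equation*}
where $m$ runs over the even integers in $[L,L^{d+2}]$.

\begin{lemma}\label{conc}
If $L$ is large enough, depending on $\epsilon$, then $\E e^{\zeta(Q)/L}\le2$.
\end{lemma}

\begin{proof}
Let $\epsilon'$ be a small multiple of $\epsilon$, and let $\ell=\lceil\sqrt L\,\rceil$. Write $N_a$ for the number of times a walk of length $m$ uses the term $a$. Call the walk crowded if $\sum_a(N_a-\ell)_+>\epsilon'm$. At most $m/\ell$ terms have $N_a>\ell$. Mark their first uses and their repetitions, which can be done in at most $3^m$ ways. The choices for a repetition have total weight at most $m/\ell$, and those for any other move have total weight at most $m$. So crowded walks contribute at most $(3e\ell^{-\epsilon'})^m\le e^{um}$ to $w_m$.

If some walks are not crowded, define $f$ by
\begin{equation*}
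 e^f=\frac1{m!}\sum_{\text{walks not crowded}}\ \prod_a(2\xi_a)^{\min(N_a,\ell)}\,.
\end{equation*}
Then $w_m\le e^{um}+e^f$ and $f\le\log w_m+C\epsilon'm$. By \eqref{deftau}, $\E f\le um+KL\log m+C\epsilon'm$. The function $f$ is convex in the variables $\log\xi_a$, and its gradient has squared norm at most $\ell m$.

A convex $1$-Lipschitz function of independent variables in $[0,1]$ exceeds its mean by $y$ with probability at most $e^{-y^2/2}$ \cite[Theorem 6.10]{BLM}. Therefore
\begin{equation*}
 \Prob(f>\E f+\epsilon'm+y)\le\exp\big(-c\epsilon'^2L/\ell-c\epsilon'y/\ell\big)\qquad(y\ge0)\,.
\end{equation*}
Summing over $m$ gives $\Prob(\zeta(Q)>y)\le e^{-2y/L}$ for large $L$, and the lemma follows.
\end{proof}

The upper bound is needed in a form that tolerates a sparse set of large couplings.

\begin{proposition}\label{upper}
Assume \textup{(R)} and let $A$ be local. Almost surely, for every $t<\tau$ there is a constant $C_t$ with the following property. Let $B$ be a finite nonempty set of terms, let $M\ge1$, and replace the couplings $\theta_a$, $a\in B$, by complex numbers of modulus at most $M$. Then
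\begin{equation*}
 \|\Lv^jA\|^2\le(2j)!\,t^{-2j}e^{C_tM|B|}\qquad\text{for all }j\,.
\end{equation*}
\end{proposition}

\begin{proof}
We may take $M\ge1/c_0$ and all couplings in $B$ equal to $M$, since this only increases the moduli of the matrix elements. The observable $A$ is a finite combination of strings, and by Lemma~\ref{control} every string other than the identity is a fixed number of moves from $X_0$. Also, for each $\epsilon>0$ we have $\theta_a\le(1+\epsilon)\xi_a$ outside a finite set, which we add to $B$.

It is therefore enough to consider the couplings $\xi$ outside $B$. Let $n!\,W_n$ be the weight of the closed walks of length $n$ at $X_0$, and put $\Lambda=M|B|$. We shall prove that
\begin{equation}\label{goal}
 W_n\le\exp\big((u+C\epsilon)n+C'\Lambda\big)\,.
\end{equation}
In this proof $C$ depends only on the model, while $C'$ may also depend on $\epsilon$ and on $\xi$.\\

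\textit{Step 1. The tree of a walk.} Every site other than $0$ that a walk touches is first touched by a bond move. These bonds form a tree $T$ rooted at $0$. Let $\wt(e)$ be one plus the number of descendants of the edge $e$. The edges of $T$ can appear in $|T|!/\prod_e\wt(e)$ orders; this is Kupin's formula \cite[Lemma 6.2]{Bouch}. The moves that build $T$ have weight at most $(2M)^{|B|}$ altogether. The choices for each remaining move have total weight at most $Cn+2\Lambda$. So the walks with tree $T$ contribute to $W_n$ at most
\begin{equation*}
 \frac{(2M)^{|B|}}{\prod_e\wt(e)}\cdot\frac{(Cn+2\Lambda)^{n-|T|}}{(n-|T|)!}\le\frac{e^{C(n+\Lambda)}}{\prod_e\wt(e)}\,.
\end{equation*}
There are at most $e^{Cn}$ trees. For a suitable constant $C_1$, the walks with $\sum_e\log_2\wt(e)>C_1n$ therefore contribute at most $e^{un+C\Lambda}$, and we discard them.

Let $T_\ell$ be the subtree of edges with $\wt(e)\ge\ell$, together with the root. The remaining walks satisfy $\sum_{j\ge1}|T_{2^j}|\le C_1n$. Fix a large $j_0=j_0(\epsilon)$. Because $\sum1/j$ diverges, there is $j_1=j_1(\epsilon)$ such that every remaining walk has
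\begin{equation*}
 j\,|T_{2^j}|\le\epsilon n\qquad\text{for some }j\in[j_0,j_1]\,.
\end{equation*}
Put $\ell=2^j$ and $L=\ell^2$. Consider the $L$ diagonal shifts of the partition of $\Z^d$ into cubes of side $L$. Each bond joins two different cubes in exactly one of them. So in some shift at most $n/L$ moves of the walk join different cubes. There are at most $C'$ choices of $j$ and of the shift, and we fix one.\\

\textit{Step 2. Cutting the walk.} Set aside the $m_B$ moves that use terms of $B$. Every other move is either interior to a cube or \textit{crossing}. Let $k\le n/L$ be the number of crossing moves. For each cube $Q$ that the walk touches, its \textit{record} lists in order its $m_Q$ interior moves and the $k_Q$ crossing moves that meet it.

Let $Q^+$ be $Q$ enlarged by one layer of sites. The \textit{helpers} of $Q$ are the outer endpoints of its crossing moves. Let $V_Q$ be a smallest connected subset of $Q^+$ that contains the helpers and the corner of $Q^+$, and put $S_Q=L+|V_Q|$. We claim that
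\begin{equation}\label{steiner}
 \sum_QS_Q\le C\big(|T_\ell|+L+k\ell\big)\,.
\end{equation}
Every touched site is within distance $\ell$ of $T_\ell$. Split a tour around $T_\ell$ into at most $2|T_\ell|/L+1$ arcs of length at most $L$. Each arc comes within distance $\ell+1$ of at most $4^d$ cubes, and each touched cube has such an arc. Given $Q$, join its arcs to the corner of $Q^+$ by paths of length at most $CL$, and join each helper to an arc by a path of length at most $\ell$. The nearest-point projection of this set to $Q^+$ is connected. This proves \eqref{steiner}.

By the choice of $j$, and because $j_0$ is large, the number $N$ of touched cubes satisfies
\begin{equation}\label{small}
 NL\log L+\sum_Q(S_Q+k_Q)\log L\le C\epsilon n+C'\,.
\end{equation}

The records and the list of $B$-moves are compatible with at most $n!/(m_B!\prod_Qm_Q!)$ walks. Let $m!\,W_Q(m,k',S)$ be the sum, over the possible records of $Q$ with $(m_Q,k_Q,S_Q)=(m,k',S)$, of the weight of the interior moves. The walks under consideration contribute to $W_n$ at most
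\begin{equation}\label{product}
 \sum\frac{(2\Lambda)^{m_B}}{m_B!}\prod_QW_Q(m_Q,k_Q,S_Q)\,.
\end{equation}
The sum is over the connected families of cubes that contain $0$ and over the integers $m_B,m_Q,k_Q,S_Q$, subject to \eqref{small} and $m_B+\sum_Q m_Q\in[n-n/L,n]$. Since $N\le Cn/L+C'$, it has at most $e^{C\epsilon n+C'}$ terms.\\

\textit{Step 3. One cube.} Counting all sequences of terms, legal or not, gives
\begin{equation}\label{crude}
 W_Q(m,k',S)\le\frac{(CL^d)^{m+k'}}{m!}\binom{m+k'}{k'}\le\exp\Big(um+CL^d+Ck'\log L+\frac{m+k'}L\Big)\,.
\end{equation}
We use this for the at most $2|B|+1$ cubes that contain $0$ or meet a term of $B$. For all other cubes we claim that
\begin{equation}\label{fine}
 \log W_Q(m,k',S)\le um+C\epsilon m+C(S+k')\log L+\zeta(Q^+)\,.
\end{equation}
If $m+k'>L^{d+1}$, this follows from \eqref{crude}.

Otherwise we turn the record into a closed walk in $Q^+$. The cube $Q$ starts and ends empty, and it has at least one helper. By Lemma~\ref{control}, $CS$ moves in $V_Q$ turn $X$ at the corner of $Q^+$ into the product of the $X$'s on the helpers. We then follow the record. A crossing move affects $Q$ only by flipping $t_x$ at a site $x$ next to a helper $y$. Lemma~\ref{control}, applied to $\{x,y\}$, does the same in at most $C$ moves and leaves $y$ unchanged. At the end we undo the opening moves.

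Padding with pairs of on-site moves, we obtain a closed walk of a fixed even length $m'\in[L+2,L^{d+2}]$ with $0\le m'-m\le C(S+k')$. Each added move has weight at least $2c_0$. The record can be recovered from this walk, the positions of the added moves, and the positions and names of the crossing moves. So at most $L^{C(S+k')}$ records give the same walk. Also $m'!/m!\le L^{C(S+k')}$. Hence $W_Q\le L^{C(S+k')}w_{m'}(Q^+)$, and \eqref{fine} follows from the definition of $\zeta$, since $u\le0$ and $S\ge L$.\\

\textit{Step 4. Summing.} The cubes fall into $2^d$ classes, within each of which the variables $\zeta(Q^+)$ are independent. By Lemma~\ref{conc} and H\"older's inequality, $\E\exp\big(\sum_Q\zeta(Q^+)/(2^d(L+2))\big)\le2^N$ for any family of $N$ cubes. There are at most $C^N$ connected families containing $0$. By the Borel--Cantelli lemma, almost surely all of them satisfy $\sum_Q\zeta(Q^+)\le CLN+C'$. Finally, $(2\Lambda)^{m_B}/m_B!\le e^{um_B+C\Lambda}$. Inserting these bounds, \eqref{small}, \eqref{crude} and \eqref{fine} into \eqref{product} proves \eqref{goal}.
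\end{proof}

If the $\xi_a$ are constants, then \eqref{goal} and Proposition~\ref{lower} show that $i\tau$ is the first singularity for $A=X_0$ in the translation-invariant model. So in our second example the slope does not depend on the perturbation.

\section{A Hamiltonian with a Regular Spectrum}
Our goal is now to show that $D_n(\mu)$ is close to $D_n(\sigma_\tau)$. We begin with a standard fact about weighted polynomials.

\begin{lemma}\label{poly}
Fix $t>0$. There is $K_0$ such that the following holds. Let $p$ be a real polynomial of degree at most $n$, and let $S=\sup_yp(y)^2e^{-t|y|}$. Then $\int p^2d\sigma_t\le CnS$, and $p(y)^2e^{-t|y|}\ge S/8$ on an interval of length $c/n^2$ inside $[-K_0n,K_0n]$.
\end{lemma}

\begin{proof}
By Chebyshev's bound, $|p(y)|\le(2|y|/n)^n\max_{[-n,n]}|p|$ for $|y|\ge n$. If $K_0$ is large, it follows that $p(y)^2e^{-t|y|}\le Se^{-t|y|/2}$ for $|y|\ge K_0n-1$. This gives the first claim, and it shows that $S$ is attained at some $|y_0|\le K_0n-1$. On $[y_0-1,y_0+1]$ we have $|p|\le e^{t/2}|p(y_0)|$, so Markov's inequality gives $|p'|\le n^2e^{t/2}|p(y_0)|$ there. The second claim follows.
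\end{proof}

In particular $S\le Cn^2\int p^2d\sigma_t$. Comparing quadratic forms, we get for every measure $\nu$
\begin{equation}\label{detupper}
 D_n(\nu)\le\Big(Cn^2\int e^{t|y|}d\nu\Big)^{n+1}D_n(\sigma_t)\,.
\end{equation}

For a set $B$ of terms and $z\in\C^B$, let $\Psi(z)=A\wedge\Lv A\wedge\dots\wedge\Lv^nA$, computed with the couplings $z$ on $B$ and $\theta$ elsewhere. This is a vector-valued polynomial in $z$. We show that one choice of $z$ nearly attains the upper bound.

\begin{proposition}\label{special}
Assume \textup{(R)}, let $A$ be as in the Main Theorem, and let $t>\tau$. There are nonrandom sets $B=B_n$ of at most $Cn^{1-1/(2d)}$ terms, all within distance $Cn$ of the origin, with the following property. Almost surely, for all large $n$, there are $z',z''\in[-1,1]^B$ and $\lambda\in\C$ with $|\lambda|=1$ such that
\begin{equation*}
 \|\Psi(z'+\lambda z'')\|^2\ge e^{-n^{9/5}}D_n(\sigma_t)\,.
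\end{equation*}
\end{proposition}

\begin{proof}
\textit{Step 1. The Hamiltonian.} Let $x_0$ be a site of the support of $A$ with largest first coordinate. The \textit{wire} consists of the sites $x_j=x_0+je_1$, $0\le j\le r$. To some of the $x_j$ with $j\ge1$ we attach a \textit{satellite}. This is either the single site $y_j=x_j+e_2$ or a cube with corner $y_j$. The satellites are disjoint and are placed as closely as possible in the following order:
\begin{enumerate}
\item $\lceil n^{2/3}\rceil$ single sites, with $\kappa_j=1$;
\item $\lceil3\log_2n\rceil$ single sites, with $\kappa_j=\frac12,\frac14,\frac18,\dots$;
\item $2q$ cubes as in Proposition~\ref{lower}, with $\kappa_j=\pm1$.
\end{enumerate}
The level $i$ of the cubes is chosen so that $\sqrt n\le m_i\le C\sqrt n$, and from now on we write $m$ for $m_i$. We take $q=\lceil C_2\sqrt n\,\rceil$ with a large constant $C_2$. The signs of the $\kappa_j$ are chosen below. Each cube has side $O(n^{1/(2d)})$, so $r\le Cn^{3/4}$.

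Let $B$ consist of the terms that meet the support of $A$, the wire, or a single-site satellite, together with the bonds that leave a cube. This set has the stated size. We set all its couplings to zero, except for
\begin{equation*}
 h_{x_j}=J_{x_jx_{j+1}}=\lambda\quad\text{along the wire},\qquad J_{x_jy_j}=\kappa_j\quad\text{for each satellite}.
\end{equation*}

Let $H_j$ be the internal Hamiltonian of the satellite at $x_j$, and let $\sigma^+=|0\rangle\langle1|$, so that $Z\sigma^+=-\sigma^+Z=\sigma^+$. For an operator $O$ on this satellite, the commutator of $H_j-\kappa_jZ_{x_j}Z_{y_j}$ with $\sigma^+_{x_j}O$ is $\sigma^+_{x_j}K_jO$, where
\begin{equation*}
 K_jO=(H_j-\kappa_jZ_{y_j})O-O(H_j+\kappa_jZ_{y_j})\,.
\end{equation*}
The $K_j$ are commuting self-adjoint operators on the space of observables of the satellites. Let $\nu_j$ be the spectral measure of $K_j$ in the vector $1$. The spectral measure $\rho$ of $\sum_jK_j$ is the convolution of the $\nu_j$.\\

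\textit{Step 2. The convolution has weight everywhere.} We claim that, almost surely for large $n$, the signs can be chosen so that
\begin{equation}\label{everywhere}
 \rho\big([y-Cn^{-5/2},y+Cn^{-5/2}]\big)\ge e^{-t|y|-n^{3/4}}\qquad\text{for all }|y|\le K_0n\,.
\end{equation}
A single site has $\nu_j=\frac12(\delta_{2\kappa_j}+\delta_{-2\kappa_j})$. So the convolution of these measures has an atom of mass at least $4^{-n^{2/3}}$ within $4n^{-3}$ of every point of $[-n^{2/3},n^{2/3}]$.

The cubes recede to infinity, where $\theta_a/\xi_a\to1$. By Proposition~\ref{lower} and the Borel--Cantelli lemma, almost surely for large $n$ every cube $Q$ satisfies $t^mw_m(Q)\ge e^{\delta m}$ with the couplings $\theta$. Take $\kappa_j=1$, and consider the system formed by $Q$ and $x_j$ with Hamiltonian $H_j-Z_{x_j}Z_{y_j}$. Since $X=\sigma^++(\sigma^+)^*$, the even moments of $\nu_j$ are the weights of the closed walks at $X_{x_j}$ in this system. Three moves bring $y_j$ to the state $(1,0)$, so
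\begin{equation*}
 \int y^{m+6}d\nu_j\ge c\,m!\,w_m(Q)\ge c\,m!\,t^{-m}e^{\delta m}\,.
\end{equation*}

The support of $\nu_j$ lies in $[-C\sqrt n,C\sqrt n]$. Divide it into intervals of length $n^{-3}$, and use $|y|^m\le m!\,t^{-m}e^{t|y|}$. We find an interval, with an endpoint $\omega_j$, whose mass is at least $e^{\delta m/2-t|\omega_j|}$. As the mass is at most one, $|\omega_j|\ge\delta m/(2t)$. We call this the \textit{high} interval of the cube. Changing the sign of $\kappa_j$ reflects $\nu_j$, so we can make $q$ of the $\omega_j$ positive and $q$ negative. Moreover $\int y^2d\nu_j=4$, so $\nu_j$ also has a \textit{low} interval of length $n^{-3}$ in $[-3,3]$, of mass at least $n^{-3}/20$.

Let $0\le y\le K_0n$; negative $y$ are treated in the same way. If $C_2$ is large, the positive $\omega_j$ add up to more than $K_0n$. Select positive $\omega_j$ one by one for as long as their sum is at most $y$. Use the high intervals of the selected cubes and the low intervals of all the others. The resulting sum is within $O(\sqrt n)$ of $y$, and the single sites correct this error. The mass obtained is at least $e^{-ty}(n^{-3}/20)^{2q}4^{-n^{2/3}}$. This proves \eqref{everywhere}.

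Together with Lemma~\ref{poly}, it gives
\begin{equation}\label{rholower}
 \int|p|^2d\rho\ge e^{-2n^{3/4}}\int|p|^2d\sigma_t\qquad(\deg p\le n)\,.
\end{equation}

\textit{Step 3. Passing along the wire.} Define operators on the wire by
\begin{equation*}
 \pi_{2j}=\sigma^+_{x_0}\cdots\sigma^+_{x_{j-1}}Z_{x_j}\,,\qquad\pi_{2j+1}=\sigma^+_{x_0}\cdots\sigma^+_{x_j}\qquad(0\le j\le r)\,.
\end{equation*}
Let $\Omega_i$ be the sum of the $K_j$ over the satellites whose site $x_j$ carries $\sigma^+$ in $\pi_i$.

The sites of the support of $A$ other than $x_0$ have no dynamics. Expand $A=\sum_PP\otimes A_P$, where $P$ runs over the self-adjoint Pauli products on those sites. Fix $P$ such that the self-adjoint operator $A_P$ at $x_0$ is not a multiple of the identity. If $A_P$ has a $\sigma^+$ component, put $i_0=1$. Otherwise it is a combination of $1$ and $Z$, and we put $i_0=0$. Let $a_0\ne0$ be the coefficient of $\pi_{i_0}$ in $A_P$.

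For an observable $v$, let $\Pi_iv$ be its coefficient of $P\otimes\pi_i$, which is an operator on the satellites. By orthogonality, $\|v\|^2\ge2^{-r-1}\sum_i\|\Pi_iv\|^2$.

Expand $\Lv^kA$ in powers of $\lambda$. To reach $\pi_i$ we need each of the $i-i_0$ wire terms that lead from $\pi_{i_0}$ to $\pi_i$. At order $\lambda^{i-i_0}$ each of them is used exactly once, and necessarily from left to right. Each contributes a factor $-2\lambda$. Between these steps the wire is in some state $\pi_l$ and $\Lv$ acts as $\Omega_l$, because the satellites not yet reached carry the identity. Hence
\begin{equation*}
 V_p(\lambda)\coloneqq\big(\lambda^{i_0-i}\,\Pi_i\,p(\Lv)A\big)_{i_0\le i\le2r+1}
\end{equation*}
is a polynomial in $\lambda$, and the $i$th component of $V_p(0)$ is $a_0(-2)^{i-i_0}p[\Omega_{i_0},\dots,\Omega_i]\,1$. Here the brackets denote the divided difference. Newton's interpolation formula reads
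\begin{equation*}
 p(\Omega_{2r+1})=\sum_ip[\Omega_{i_0},\dots,\Omega_i]\prod_{i_0\le l<i}(\Omega_{2r+1}-\Omega_l)\,,
\end{equation*}
and each factor in the product has norm at most $Cn$. Therefore
\begin{equation*}
 \int|p|^2d\rho=\|p(\Omega_{2r+1})1\|^2\le n^{Cr}\|V_p(0)\|^2\,.
\end{equation*}

By \eqref{rholower}, the polynomial $V_1(\lambda)\wedge V_y(\lambda)\wedge\dots\wedge V_{y^n}(\lambda)$ has squared norm at least $\exp(-Cn^{7/4}\log n)D_n(\sigma_t)$ at $\lambda=0$. By the maximum principle, the same is true at some $\lambda$ with $|\lambda|=1$. There $\|p(\Lv)A\|^2\ge2^{-r-1}\|V_p(\lambda)\|^2$ for every $p$, and the proposition follows.
\end{proof}

\section{From Special Couplings to Typical Couplings}
The function $\log\|\Psi\|$ is subharmonic on every complex line. It has a sharp upper bound on a very large real box, and it nearly attains that bound at one point. The next lemma shows that it must then be near the bound at most points.

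\begin{lemma}\label{line}
Let $f$ be subharmonic in the disc $|\zeta|<R$. Suppose that $f\le C_0$ in the disc, that $f\le\epsilon$ on the real diameter, and that $f(\zeta_0)\ge-\epsilon$ for some $|\zeta_0|\le1$. Let $E\subset[-1,1]$ have measure at least $R^{-\beta}$. If $R$ is large enough, depending on $C_0$ and $\epsilon$, then $\sup_Ef\ge-C\epsilon$, where $C$ depends only on $\beta$.
\end{lemma}

\begin{proof}
In each half-disc, the harmonic measure of the semicircle at a point with $|\zeta|\le R'\coloneqq\sqrt R$ is $O(R^{-1/2})$. So $v=2\epsilon-f$ is nonnegative and superharmonic for $|\zeta|<R'$. By the Riesz decomposition, $v=h+\int\mathcal G(\cdot,w)\,d\nu(w)$, where $h\ge0$ is harmonic, $\nu\ge0$, and $\mathcal G$ is the Green function of this disc.

If $|w|\le\sqrt{R'}$, then $\mathcal G(\zeta_0,w)\ge\frac12\log R'-C$, while the average of $\mathcal G(\cdot,w)$ over $E$ is at most $\log R'+\log(1/|E|)+C$. If $|w|>\sqrt{R'}$, Harnack's inequality gives $\mathcal G(\cdot,w)\le2\mathcal G(\zeta_0,w)$ on $[-1,1]$, and likewise $h\le2h(\zeta_0)$. So the average of $v$ over $E$ is at most $Cv(\zeta_0)\le3C\epsilon$.
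\end{proof}

\begin{proposition}\label{regular}
Under the assumptions of the Main Theorem, almost surely,
\begin{equation*}
 F_n\coloneqq\log D_n(\mu)-\log D_n(\sigma_\tau)=o(n^2)\,.
\end{equation*}
\end{proposition}

\begin{proof}
By Proposition~\ref{upper}, $\int e^{t|y|}d\mu<\infty$ for all $t<\tau$. So \eqref{detupper} and \eqref{sigma} give $F_n\le o(n^2)$.

For the lower bound, fix $\epsilon>0$. Take $B$ from Proposition~\ref{special}, with $t>\tau$ close to $\tau$, and put $M=n^{1/(4d)}$. Then $M|B|=o(n)$. Define
\begin{equation*}
 f(z)=n^{-2}\big(\log\|\Psi(z)\|^2-\log D_n(\sigma_\tau)\big)\,.
\end{equation*}
For a nonrandom constant $C_0$, the following statements hold almost surely for all large $n$.
\begin{enumerate}
\item $f(z)\le C_0$ for complex $z$ with $|z|_\infty\le M$. This follows from Proposition~\ref{upper} and Hadamard's inequality, since $D_n(\sigma_\tau)=\prod_{j\le n}(j!\,\alpha^j)^2$.
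\item $f(z)\le\epsilon$ for real $z$ with $|z|_\infty\le M$. Here $\|\Psi(z)\|^2$ is the Hankel determinant of a measure, so Proposition~\ref{upper} and \eqref{detupper} apply.
\item $f(z'+\lambda z'')\ge-\epsilon$ for some $z',z''\in[-1,1]^B$ and some $|\lambda|=1$.
\end{enumerate}
These statements involve only the couplings outside $B$. Condition on those couplings, and suppose that the statements hold. We apply Lemma~\ref{line} three times, with $R=cM$, on lines that have a real base point and a real direction. In what follows, the constants $C$ do not depend on $\epsilon$.

First, the line $z'+\zeta z''$ contains a real point $z_1$ with $|z_1|_\infty\le2$ and $f(z_1)\ge-C\epsilon$.

Next, let $I\subset[c_0,1/c_0]^B$ be a box whose sides all have length at least $n^{-\beta}$. The line through $z_1$ and the center of $I$ meets $I$ in a segment of parameter length at least $cn^{-\beta}$. So $f(z_2)\ge-C\epsilon$ for some $z_2\in I$.

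Finally, let $U\subset I$ have relative volume at least $n^{-2}$. In polar coordinates about $z_2$, some ray meets $U$ in a fraction at least $n^{-2}/|B|$ of its length within $I$. (This is the argument of Brudnyi and Ganzburg \cite{BG}: a fraction at most $\phi$ on every ray gives relative volume at most $1-(1-\phi)^{|B|}$.) Thus $\sup_Uf\ge-C\epsilon$. Consequently, for a suitable $C_3$, the set $\{f<-C_3\epsilon\}$ has relative volume less than $n^{-2}$ in every such box.

Slicing the region under its graph horizontally, we write a density of total variation $\mathcal V$ as a mixture of uniform laws on intervals. The intervals shorter than $n^{-\beta}$ have total probability at most $\mathcal Vn^{-\beta}$. By (R), if $\beta$ is large in terms of $\gamma_0$, the law of $(\theta_a)_{a\in B}$ is a mixture of uniform laws on boxes $I$ as above, apart from a part of probability at most $n^{-2}$. So the probability that (1)--(3) hold and $F_n<-C_3\epsilon n^2$ is at most $2n^{-2}$. The Borel--Cantelli lemma completes the proof.
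\end{proof}

\section{Quantum Spin Systems with Asymptotically Linear Lanczos Coefficients}
It remains to pass from determinants to individual coefficients. For compactly supported measures the analogous step is due to Simon \cite{Simon}. As he does, we compare an arithmetic mean with a geometric mean.

\begin{MT}
Let $d\ge2$, assume \textup{(R)}, and let $\tau$ be given by \eqref{deftau}. Let $A$ be a self-adjoint local observable that is not a multiple of the identity. Almost surely, $G$ is analytic for $|\operatorname{Im}z|<\tau$ and singular at $\pm i\tau$, and $\sum_{n\le N}|b_n-\alpha n|=o(N^2)$ with $\alpha=\pi/(2\tau)$.
\end{MT}

\begin{proof}
The integral $\int e^{t|y|}d\mu$ is finite for $t<\tau$, so $G$ is analytic in the strip. If it were finite for some $t>\tau$, then \eqref{detupper} would give $F_n\le-cn^2$, contrary to Proposition~\ref{regular}. So the series $G(is)=\sum_n\mu_{2n}s^{2n}/(2n)!$ has radius of convergence $\tau$. By Pringsheim's theorem, $\pm i\tau$ are singular points.\\

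Let $0<s<t<\tau$. The matrix $\big(\int p_jp_ke^{s|y|}d\mu\big)_{j,k=0}^n$ has determinant $D_n(e^{s|y|}\mu)/D_n(\mu)$. Apply Jensen's inequality in an eigenbasis of this matrix, and then use \eqref{detupper} with $t-s$ in place of $t$. With Proposition~\ref{regular} this gives
\begin{equation*}
 s\sum_{k=0}^n\int|y|\,p_k^2\,d\mu\le\log\frac{D_n(e^{s|y|}\mu)}{D_n(\mu)}\le n^2\log\frac\tau{t-s}+o(n^2)\,.
\end{equation*}
Letting $t\to\tau$ and then $s\to0$, we find that $\sum_{k\le n}\int|y|\,p_k^2\,d\mu\le n^2/\tau+o(n^2)$.

Let $\mathcal J=\big(\int yp_jp_k\,d\mu\big)_{j,k=0}^n$. Evaluating the last sum in an eigenbasis of $\mathcal J$ shows that it is at least $\Tr|\mathcal J|$. The Toeplitz matrix $\mathcal S$ with symbol $\operatorname{sign}(\cos\phi)$ is a contraction, and its entries next to the diagonal equal $2/\pi$. So $\Tr|\mathcal J|\ge\Tr(\mathcal S\mathcal J)=\frac4\pi\sum_{k\le n}b_k$. With $x_k=b_k/(\alpha k)$, we have proved that
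\begin{equation}\label{arith}
 \sum_{k\le n}k(x_k-1)\le o(n^2)\,.
\end{equation}

Put $S_n=\sum_{k\le n}\log x_k$. By \eqref{Hankel} and \eqref{sigma}, $F_n=2\sum_{j\le n}S_j$. Fix a small $\delta>0$. For $1\le j\le\delta n$, Jensen's inequality and \eqref{arith} give
\begin{equation*}
 S_{n+j}-S_n\le j\log(Cn/j)\le n\delta\log(C/\delta)\,.
\end{equation*}
Summing over $j$ and using $F_{n+\lfloor\delta n\rfloor}-F_n=o(n^2)$, we get $S_n\ge-n\delta\log(C/\delta)-o(n)$. Since $\delta$ is arbitrary, $S_n\ge-o(n)$. Hence
\begin{equation}\label{geom}
 \sum_{k\le n}k\log x_k=(n+1)S_n-\tfrac12F_n\ge-o(n^2)\,.
\end{equation}

Subtracting \eqref{geom} from \eqref{arith} yields $\sum_{k\le n}k(x_k-1-\log x_k)\le o(n^2)$. The function $x-1-\log x$ is nonnegative, and for each $\delta>0$ it is at least a constant times $|x-1|$ when $|x-1|\ge\delta$. Therefore $\sum_{k\le n}k|x_k-1|=o(n^2)$, which is \eqref{main}.
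\end{proof}

\end{document}
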